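\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{questions}[theorem]{Questions}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Return probabilities and growth]
{Return probabilities and the Gelfand-Kirillov dimension of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Banica and Vergnioux that a finitely generated
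discrete quantum group has growth of order $n^d$ if and only if its return
probabilities have order $n^{-d/2}$. We also show that the Hopf algebra $H$
of an infinite discrete quantum group of polynomial growth satisfies
$\Ext^1_H(\CC,M)\neq0$ for some finite dimensional simple unitary module $M$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

All algebras in this paper are over $\CC$. A \emph{CQG algebra} is a Hopf
$*$-algebra $H$ spanned by the coefficients of its finite dimensional unitary
comodules. These are the coordinate rings of compact quantum groups, or
equivalently the group algebras of discrete quantum groups. Suppose that $H$
is affine. Choose a self-conjugate unitary comodule $V$ of finite dimension
$N\geq2$, containing the trivial comodule, whose coefficient coalgebra $C$
generates $H$. Let $\chi_V$ be its character and $h$ the Haar state, and put
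\[
b_n=\dim C^n,\qquad p_n=N^{-2n}\,h(\chi_V^{2n}).
\]
The first sequence is the growth function of $H$. The second is $N^{-2n}$
times the multiplicity of the trivial comodule in $V^{\otimes 2n}$. For a
group algebra it is the probability that the random walk is back at the
identity after $2n$ steps.

Banica and Vergnioux \cite{BV} conjectured, as a quantum analogue of the
estimates known for groups of polynomial growth, that $b_n\approx n^d$ if and
only if $p_n\approx n^{-d/2}$. Our main goal is to prove this. It is part (2)
of the following theorem. We assume neither that $H$ is of Kac type nor that
its fusion rules are commutative.

\begin{theorem}\label{thm0.1}
Let $H$ be an affine CQG algebra, with $V$ as above, and let $d\geq0$ be a
real number.
\begin{enumerate}
\item[(1)] $b_n\gtrsim n^d$ if and only if $p_n\lesssim n^{-d/2}$.
\item[(2)] $b_n\approx n^d$ if and only if $p_n\approx n^{-d/2}$.
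\item[(3)] $\displaystyle\GKdim H=\limsup_{n\to\infty}\frac{-2\log p_n}{\log n}$,
whether this is finite or not.
\item[(4)] If $b_n\gtrsim\exp(cn^\alpha)$ with $c,\alpha>0$, then
$p_n\lesssim\exp(-c'n^{\alpha/(\alpha+2)})$ for some $c'>0$.
\end{enumerate}
\end{theorem}

For group algebras such estimates go back to Varopoulos \cite{Va}; see also
\cite{HS}. Banica and Vergnioux verified their conjecture for simply
connected compact Lie groups, using the representation theory of those
groups. The growth of CQG algebras was studied further, in terms of
GK-dimension, in \cite{DPR}. We know of no earlier result that bounds the
return probabilities of a general CQG algebra from above in terms of its
growth.

Our second result concerns the condition
\begin{equation}\tag{$\natural$}
\Ext^1_H(\CC,\CC)\neq0,
\end{equation}
under which Goodearl and Zhang classified the Hopf domains of GK-dimension two
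\cite{GZ1,GZ2}. It fails already for the infinite dihedral group. It does hold
for CQG algebras of polynomial growth once the second copy of $\CC$ is allowed
to be a finite dimensional module.

\begin{theorem}\label{thm0.2}
Let $H$ be an infinite dimensional affine CQG algebra of finite GK-dimension.
Then $\Ext^1_H(\CC,M)\neq0$ for some finite dimensional simple unitary
$H$-module $M$.
\end{theorem}

For groups, this statement is the main step in Ozawa's proof \cite{Oz} of
Gromov's theorem \cite{Gr}, and it is the subject of Shalom's property
$H_{FD}$ \cite{Sh}. It has the following consequence.

\begin{corollary}\label{cor0.3}
Let $H\neq\CC$ be an affine CQG algebra of finite GK-dimension.
\begin{enumerate}
\item[(1)] $H$ has a nontrivial finite dimensional simple unitary module.
\item[(2)] If $\dim H=\infty$, then $H$ has an infinite dimensional Hopf
quotient that is residually finite dimensional.
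\end{enumerate}
\end{corollary}

The method uses a map that also appears in \cite[Subsection 5.1]{GZ2}. There Goodearl and Zhang,
following Takeuchi \cite{Ta}, use the isomorphism
\[
\tau:x\otimes y\longmapsto\sum x_1\otimes x_2y
\]
to turn a finiteness condition on $H$ into control over the Hopf subalgebras
generated by its finite dimensional subcoalgebras. In a CQG algebra, $\tau$
is unitary on each finite dimensional piece, so one can ask how far it moves
a vector. We measure this displacement in the operator norm. It is then
subadditive under tensor products and can only decrease on passing to a
subcomodule. This gives a bound for \emph{every} simple constituent of
$V^{\otimes r}$, however small a part of $V^{\otimes r}$ it occupies
(Lemma \ref{lem1.1}). For a group, the corresponding bound is obtained by
writing an element as a word in the generators, and that argument is not
available for simple comodules of large dimension.

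The remaining tools are adapted from the theory of random walks on groups.
The averaging in Proposition \ref{pro1.3} is that of Coulhon and
Saloff-Coste \cite{CS}. The passage from it to decay is Nash's argument, and
the test function argument and iteration in Section \ref{sec2} are also
standard; see \cite{VSC,Wo}. Section \ref{sec3} follows the plan of
\cite{Oz}, including its use of entropy. Cocycles on CQG algebras were used
by Kyed \cite{Ky} to characterize property (T).

We do not prove a full analogue of Gromov's theorem. In particular, we leave
the following unanswered.

\begin{questions}
Let $H$ be an infinite dimensional affine CQG algebra of finite GK-dimension.
\begin{enumerate}
\item[(1)] Is $\GKdim H$ an integer? This is a special case of a well-known
question about Hopf algebras; see \cite{BG}.
\item[(2)] Is $b_n\approx n^{\GKdim H}$?
\item[(3)] Does $H$ have infinitely many finite dimensional simple unitary
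modules?
\end{enumerate}
\end{questions}

\subsection{Notation}\label{sec0.1}
For positive sequences, $a_n\lesssim a'_n$ means that $a_n/a'_n$ is bounded,
and $\approx$ means both $\lesssim$ and $\gtrsim$. Inner products are linear
in the first variable. A \emph{unitary module} is a Hilbert space on which
$H$ acts by a $*$-homomorphism into the bounded operators.

Comodules are finite dimensional unitary right comodules. If $Z$ has an
orthonormal basis $(e_i)$, its coaction is $e_j\mapsto\sum_ie_i\otimes u_{ij}$
for a unitary matrix $u=(u_{ij})$ over $H$. We write $d_Z=\dim Z$ and
$\chi_Z=\sum_iu_{ii}$, and $\bar Z$ is the conjugate comodule. The set of
classes of simple comodules is $\Irr$. The multiplicity of $Y\in\Irr$ in
$Z\otimes X$ is $m_{ZX}^Y$.

We use the following standard facts; see \cite[Chapter 1]{NT}.
\begin{enumerate}
\item[(a)] The form $\la x,y\ra=h(y^*x)$ is an inner product on $H$. The
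completion $L$ is a unitary module under left multiplication. The characters
$\chi_X$, for $X\in\Irr$, are orthonormal, and $\chi_X^*=\chi_{\bar X}$. Thus
$h$ is a trace on the algebra that they span.
\item[(b)] $m_{ZX}^Y=m_{\bar ZY}^X=m_{Y\bar X}^Z$ for $X,Y,Z\in\Irr$.
\item[(c)] There are algebra maps $\varphi_z:H\to\CC$, for $z\in\CC$, which send
the matrix of $X\in\Irr$ to $Q_X^z$, where $Q_X$ is a positive invertible
matrix. One says that $H$ is of \emph{Kac type} if $Q_X=1$ for all $X$. In
that case the elements $\sqrt{d_X}\,u^X_{ij}$ form an orthonormal basis of $H$.
\item[(d)] A finite dimensional CQG algebra is a $C^*$-algebra. A commutative
one is the algebra of representative functions on a compact group.
\end{enumerate}

The comodule $V$ is fixed from now on. Its matrix is $(v_{ij})$, and
$\chi=\chi_V/N$. For $X\in\Irr$, let $|X|$ be the least $n$ such that $X$
occurs in $V^{\otimes n}$. Since $V$ contains the trivial comodule,
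\[
b_n=\sum_{|X|\leq n}d_X^2 .
\]
For a vector $\xi$ in a unitary module, put $\cE(\xi)=\la(1-\chi)\xi,\xi\ra$.
The character $\chi_Z$ acts with norm at most $d_Z$. Applying this to the
complement of a trivial subcomodule of $V$, we see that the self-adjoint
element $\chi$ acts with spectrum in $[-1+2/N,1]$. Hence
\begin{equation}\label{E0.1.1}\tag{E0.1.1}
\|\xi\|^2-\|\chi\xi\|^2\geq\frac2N\,\cE(\xi).
\end{equation}

\section{Takeuchi's map and a Nash inequality}\label{sec1}

In this section we prove the inequality on which the upper bounds for $p_n$
depend.

\subsection{Displacement}
Let $\cH$ be a unitary module and $Z$ a comodule. The formula for $\tau$
defines an operator
\[
\tau_Z:Z\otimes\cH\to Z\otimes\cH,\qquad
e_j\otimes\xi\mapsto\sum_ie_i\otimes u_{ij}\xi .
\]
It is unitary because $u$ is. For $\xi\in\cH$, let $\delta_Z(\xi)$ be the
operator norm of the map
\[
D_Z:Z\to Z\otimes\cH,\qquad z\mapsto\tau_Z(z\otimes\xi)-z\otimes\xi .
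\]

\begin{lemma}\label{lem1.1}
Let $\xi\in\cH$, and let $Y$ and $Z$ be comodules.
\begin{enumerate}
\item[(1)] $\sum_j\|D_Ze_j\|^2=2\re\la(d_Z-\chi_Z)\xi,\xi\ra$. In particular,
$\sum_j\|D_Ve_j\|^2=2N\cE(\xi)$.
\item[(2)] $\delta_{Y\otimes Z}(\xi)\leq\delta_Y(\xi)+\delta_Z(\xi)$. If $Z$
is a subcomodule of $Y$, then $\delta_Z(\xi)\leq\delta_Y(\xi)$.
\item[(3)] If $Z\in\Irr$ and $|Z|\leq r$, then
\[
\|\xi\|^2-d_Z^{-1}\re\la\chi_Z\xi,\xi\ra\leq Nr^2\,\cE(\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tau_Z$ is unitary,
$\|D_Ze_j\|^2=2\|\xi\|^2-2\re\la u_{jj}\xi,\xi\ra$. Sum over $j$.

(2) On $Y\otimes Z\otimes\cH$ we have $\tau_{Y\otimes Z}=\tau'\tau''$, where
$\tau'$ is $\tau_Y$ acting on the first and third factors and $\tau''$ is
$\tau_Z$ acting on the last two. For $w\in Y\otimes Z$, the unitarity of
$\tau'$ gives
\[
\|(\tau'\tau''-1)(w\otimes\xi)\|\leq
\|(\tau''-1)(w\otimes\xi)\|+\|(\tau'-1)(w\otimes\xi)\|.
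\]
Up to the order of the factors, the vectors on the right are
$(1\otimes D_Z)w$ and $(D_Y\otimes1)w$. Tensoring with an identity map does not
change an operator norm, so the first assertion follows. The second holds
because $D_Z$ is a restriction of $D_Y$.

(3) By part (1), the left side is at most $\frac12\delta_Z(\xi)^2$, and
$\delta_V(\xi)^2\leq2N\cE(\xi)$. As $Z$ occurs in $V^{\otimes r}$, part (2)
gives $\delta_Z(\xi)\leq r\,\delta_V(\xi)$.
\end{proof}

\subsection{The walk on simple comodules}
In what follows, $f$ is a finitely supported real function on $\Irr$. Set
\[
\widetilde f=\sum_Xf(X)\,d_X\chi_X\in L,\qquad
\|f\|_1=\sum_X|f(X)|\,d_X^2,\qquad
\|f\|_2^2=\sum_Xf(X)^2d_X^2 .
\]
Then $\|\widetilde f\,\|=\|f\|_2$. We write $\cE(f)$ for $\cE(\widetilde f\,)$.
Multiplication by $\chi$ sends $\widetilde f$ to $\widetilde{Pf}$, where
\[
(Pf)(Y)=\sum_XK(Y,X)f(X),\qquad K(Y,X)=\frac{m_{VX}^Y\,d_X}{N\,d_Y}.
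\]
Let $f_0$ be the indicator function of the trivial comodule, and let
$f_n=P^nf_0$. Thus $\widetilde{f_n}=\chi^n$.

\begin{lemma}\label{lem1.2}
Keep the above notation.
\begin{enumerate}
\item[(1)] $\sum_XK(Y,X)=1$, and $d_Y^2K(Y,X)$ is symmetric in $X$ and $Y$.
If $K(Y,X)\neq0$, then $|X|$ and $|Y|$ differ by at most $1$.
\item[(2)] $\cE(f)=\frac12\sum_{X,Y}d_Y^2K(Y,X)\bigl(f(X)-f(Y)\bigr)^2$.
\item[(3)] $f_n$ is nonnegative and vanishes when $|X|>n$. Moreover,
$\|f_n\|_1=1$ and $\|f_n\|_2^2=p_n$, and $p_{n+1}\leq p_n$.
\item[(4)] $\|P^nf\|_2\leq\sqrt{p_n}\,\|f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ is self-conjugate, fact (b) gives $m_{VX}^Y=m_{VY}^X$. Part (1)
follows by counting dimensions in $V\otimes Y$. Parts (2) and (3) follow from
part (1), together with $\|\chi^n\|^2=h(\chi^{2n})$ and \eqref{E0.1.1}.

(4) As $h$ is a trace on the span of the characters,
\[
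\|\chi^n\chi_X\|^2=h(\chi^n\chi_X\chi_X^*\chi^n)=\|\chi_X^*\chi^n\|^2
\leq d_X^2\,p_n .
\]
Now apply the triangle inequality to
$\chi^n\widetilde f=\sum_Xf(X)d_X\,\chi^n\chi_X$.
\end{proof}

\begin{proposition}\label{pro1.3}
For every $f$ and every integer $r\geq1$,
\[
\|f\|_2^2\leq Nr^2\,\cE(f)+\frac{\|f\|_1^2}{b_r}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem1.1}(3) to $\xi=\widetilde f$, multiply by $d_Z^2$, and sum
over all $Z\in\Irr$ with $|Z|\leq r$. This gives
\[
b_r\|f\|_2^2\leq b_rNr^2\,\cE(f)+
\sum_{|Z|\leq r}d_Z\sum_{X,Y}m_{ZX}^Y\,f(X)f(Y)\,d_Xd_Y .
\]
By fact (b), $\sum_{Z\in\Irr}d_Z\,m_{ZX}^Y=\dim(Y\otimes\bar X)=d_Xd_Y$. So the
last term is at most $\sum_{X,Y}|f(X)|\,|f(Y)|\,d_X^2d_Y^2=\|f\|_1^2$.
\end{proof}

\section{Return probabilities}\label{sec2}

We now compare $p_n$ with $b_r$ one scale at a time. Theorem \ref{thm0.1} then
follows by choosing the scales.

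\subsection{Two estimates}

\begin{proposition}\label{pro2.1}
For all integers $n,m\geq0$ and $r\geq1$,
\begin{gather}
p_{n+m}\leq\frac1{b_r}+\exp\Bigl(-\frac{2m}{N^2r^2}\Bigr)p_n,
\label{E2.1.1}\tag{E2.1.1}\\
p_n\,b_{2r}\geq1-\frac{n\,b_{2r}}{r^2\,b_r}.
\label{E2.1.2}\tag{E2.1.2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{E0.1.1}, $\cE(f_n)\leq\frac N2(p_n-p_{n+1})$. Put $q_n=p_n-1/b_r$.
Proposition \ref{pro1.3}, applied to $f_n$, gives
\[
q_n\leq\tfrac12N^2r^2\,(q_n-q_{n+1}).
\]
That is, $q_{n+1}\leq\theta q_n$, where $\theta=1-2/(N^2r^2)$ lies in $(0,1)$.
Therefore $q_{n+m}\leq\theta^mq_n\leq\theta^mp_n$, which yields \eqref{E2.1.1}.

For the second estimate, take $f(X)=\max\{2r-|X|,0\}$. Then
$\|f\|_2^2\geq r^2b_r$, and $\|f\|_1^2\leq b_{2r}\|f\|_2^2$ by the
Cauchy-Schwarz inequality. If $K(Y,X)\neq0$, then $|f(X)-f(Y)|\leq1$, and this
difference is zero when $|Y|>2r$. Thus $\cE(f)\leq b_{2r}/2$ by
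Lemma \ref{lem1.2}(1,2). Since $1-t^{2n}\leq2n(1-t)$ on $[-1,1]$, the spectral
theorem and Lemma \ref{lem1.2}(4) give
\[
p_nb_{2r}\|f\|_2^2\geq\|P^nf\|_2^2\geq\|f\|_2^2-2n\,\cE(f)
\geq\|f\|_2^2\Bigl(1-\frac{n\,b_{2r}}{r^2b_r}\Bigr).\qedhere
\]
\end{proof}

\subsection{The conjecture of Banica and Vergnioux}
Below, $c_1,c_2,\dots$ are positive constants.

\begin{proof}[Proof of Theorem {\rm\ref{thm0.1}}]
(1) The case $d=0$ is trivial, so let $d>0$. Suppose that $b_r\geq c_1r^d$.
Choose $t>0$ so small that $\exp(-1/(2N^2t^2))\leq2^{-1-d/2}$. For
$n\geq t^{-2}$, put $r=\lceil t\sqrt n\,\rceil$, so that $r\leq2t\sqrt n$. Then
\eqref{E2.1.1} with $m=n$ reads
\[
p_{2n}\leq c_1^{-1}t^{-d}n^{-d/2}+2^{-1-d/2}p_n .
\]
Hence $a_n=n^{d/2}p_n$ satisfies $a_{2n}\leq c_2+a_n/2$ for all large $n$. So
$a_n$ is bounded along the powers of $2$. It is bounded for all $n$ because
$p_n$ is nonincreasing.

Conversely, suppose that $p_n\leq c_3n^{-d/2}$ for $n\geq1$. Given $r$, take
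$n=\lceil(2c_3b_{2r})^{2/d}\rceil$. Then $p_nb_{2r}\leq\frac12$, so
$nb_{2r}\geq\frac12r^2b_r$ by \eqref{E2.1.2}. Since $n\leq c_4b_{2r}^{2/d}$, we
obtain
\[
b_{2r}^{\,1+2/d}\geq c_5\,r^2\,b_r .
\]
For $\beta_j=2^{-jd}b_{2^j}$, this says that
$\beta_{j+1}\geq(c_6\beta_j)^\gamma$, where $\gamma=d/(d+2)<1$. By induction,
$\beta_j\geq\min\{\beta_0,c_6^{\gamma/(1-\gamma)}\}$ for all $j$. As $b_r$ is
nondecreasing, $b_r\gtrsim r^d$.

(2) Suppose that $b_r\approx r^d$. Then $p_n\lesssim n^{-d/2}$ by part (1).
Also $b_{2r}\leq c_7b_r$ for all $r$. Taking $r=\lceil\sqrt{2c_7n}\,\rceil$ in
\eqref{E2.1.2}, we get $p_n\geq1/(2b_{2r})\gtrsim n^{-d/2}$.

Conversely, suppose that $c_8n^{-d/2}\leq p_n\leq c_9n^{-d/2}$ for $n\geq1$.
Then $b_r\gtrsim r^d$ by part (1). Fix an integer $l\geq1$ so large that
\[
c_9\exp(-2l/N^2)\leq\tfrac12c_8(l+1)^{-d/2}.
\]
By \eqref{E2.1.1} with $n=r^2$ and $m=lr^2$,
\[
c_8(l+1)^{-d/2}r^{-d}\leq\frac1{b_r}+\tfrac12c_8(l+1)^{-d/2}r^{-d}.
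\]
Therefore $b_r\lesssim r^d$.

(3) Let $s$ be the upper limit in the statement. Recall that
$\GKdim H=\limsup\log b_r/\log r$.

Suppose that $e>0$ and $b_r\geq r^e$ for infinitely many $r$. For such an $r$,
apply \eqref{E2.1.1} with $n=0$ and $m=\lceil\frac12eN^2r^2\log r\rceil$ to get
$p_m\leq2r^{-e}$. Since $\log m/\log r\to2$, we have $s\geq e$. Thus
$s\geq\GKdim H$.

Now suppose that $b_r\leq r^e$ for all large $r$. Fix $t>0$ and put
$\kappa=2^{e(1+1/t)}$. For large $n$, let
\[
R=\lceil\sqrt{2\kappa n}\,\rceil,\qquad J=\lceil t\log_2R\rceil .
\]
The product of the $J$ ratios $b_{2^{j+1}R}/b_{2^jR}$, for $0\leq j<J$, is at
most $(2^JR)^e\leq\kappa^J$. So $b_{2r}\leq\kappa b_r$ for some $r=2^jR$ with
$0\leq j<J$. By \eqref{E2.1.2},
\[
p_n\geq\frac1{2b_{2r}}\geq\tfrac12(2^JR)^{-e}\geq\tfrac12(2R^{1+t})^{-e}.
\]
Hence $s\leq e(1+t)$. As $t$ is arbitrary, $s\leq\GKdim H$.

(4) Apply \eqref{E2.1.1} with $n=0$ and $r=\lceil m^{1/(\alpha+2)}\rceil$.
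\end{proof}

\section{Extensions of finite dimensional modules}\label{sec3}

In this section we prove Theorem \ref{thm0.2} and Corollary \ref{cor0.3}.
Until Subsection \ref{sec3.3}, we assume that $\dim H=\infty$ and
$\GKdim H<\infty$.

\subsection{Harmonic cocycles}
A \emph{cocycle} with values in an $H$-module $M$ is a linear map $c:H\to M$
such that
\[
c(xy)=x\,c(y)+\epsilon(y)\,c(x)\qquad\forall\;x,y\in H.
\]
It is \emph{inner} if $c(x)=(x-\epsilon(x))\zeta$ for some $\zeta\in M$. The
group $\Ext^1_H(\CC,M)$ is the space of cocycles modulo the inner ones. A
cocycle is determined by its values on the $v_{ij}$. We call $c$
\emph{harmonic} if $c(\chi)=0$. In that case
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
c(\chi^n)=0\qquad\text{and}\qquad c(x\chi^n)=c(x)
\qquad\forall\;x\in H,\ n\geq0 .
\end{equation}

\begin{lemma}\label{lem3.1}
\begin{enumerate}
\item[(1)] Some unitary module admits a nonzero harmonic cocycle.
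\item[(2)] An inner harmonic cocycle with values in a unitary module is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu$ be the spectral measure of $\chi$ at the vector $1\in L$, so that
$p_n=\int t^{2n}\,d\nu(t)$. Since $b_r\to\infty$, \eqref{E2.1.1} shows that
$p_n\to0$, whence $\nu(\{1\})=0$. By Theorem \ref{thm0.1}(3), $p_n$ does not
decay exponentially. The support of $\nu$ lies in $[-1+2/N,1]$, so $1$ is an
accumulation point of it. We can therefore choose positive numbers $t_l\to0$
and unit vectors $\xi_l$ in the spectral subspaces of $\chi$ for the intervals
$[1-2t_l,1-t_l]$.

Define cocycles $c_l(x)=t_l^{-1/2}(x-\epsilon(x))\xi_l$. By
Lemma \ref{lem1.1}(1),
\[
\sum_{i,j}\|c_l(v_{ij})\|^2=2N\,t_l^{-1}\cE(\xi_l)\in[2N,4N],
\]
while $\|c_l(\chi)\|\leq2t_l^{1/2}$. The cocycle identity now shows that the
sequence $(c_l(x))_l$ is bounded for each $x\in H$. These sequences define a
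cocycle with values in an ultrapower of $L$ along a free ultrafilter. It is
nonzero and harmonic.

(2) If $c(x)=(x-\epsilon(x))\zeta$ is harmonic, then $\cE(\zeta)=0$. By
Lemma \ref{lem1.1}(1), $c(v_{ij})=0$ for all $i$ and $j$.
\end{proof}

\subsection{Modules without finite dimensional submodules}
The next two lemmas supply the two factors in the estimate of
Proposition \ref{pro3.4}.

\begin{lemma}\label{lem3.2}
$\liminf_{n\to\infty}n\,\cE(\sqrt{f_n})<\infty$.
\end{lemma}

\begin{proof}
Let $\eta_n=-\sum_Xd_X^2\,f_n(X)\log f_n(X)$. By Lemma \ref{lem1.2}(3) and
Jensen's inequality, $\eta_n\leq\log b_n=O(\log n)$.

Put $g=f_n$. Fix $Y$, and let $\mathbb E$ denote the average with weights
$K(Y,\cdot)$. Put $a=\mathbb E(g)=f_{n+1}(Y)$. Since
$t\log t-t+1\geq(\sqrt t-1)^2$ for $t\geq0$, we have
\[
\mathbb E(g\log g)-a\log a\geq\mathbb E\bigl((\sqrt g-\sqrt a)^2\bigr)
\geq\mathbb E(g)-\mathbb E(\sqrt g)^2 .
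\]
(If $a=0$, all three expressions vanish.) Multiply by $d_Y^2$ and sum over $Y$.
By Lemma \ref{lem1.2}(1) and \eqref{E0.1.1},
\[
\eta_{n+1}-\eta_n\geq\|\sqrt g\|_2^2-\|P\sqrt g\|_2^2
\geq\frac2N\,\cE(\sqrt{f_n}).
\]
If $n\,\cE(\sqrt{f_n})$ tended to infinity, so would $\eta_n/\log n$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem3.3}
Let $\cH$ be a unitary module with no nonzero finite dimensional submodule,
and $c:H\to\cH$ a harmonic cocycle. Let $(w_{ab})$ be the matrix of
$V^{\otimes n}$, and for $\zeta\in\cH$ put
\[
\sigma_n(\zeta)=N^{-n}\sum_{a,b}|\la c(w_{ab}),\zeta\ra|^2 .
\]
Then $\sigma_n(\zeta)/n\to0$.
\end{lemma}

\begin{proof}
Define operators of finite rank on $\cH$ by
\[
\Theta_n=N^{-n}\sum_{a,b}\la\,\cdot\,,c(w_{ab})\ra\,c(w_{ab}),
\]
so that $\sigma_n(\zeta)=\la\Theta_n\zeta,\zeta\ra$. For a Hilbert-Schmidt
operator $\Theta$, put $\Phi(\Theta)=N^{-1}\sum_{i,j}v_{ij}\Theta v_{ij}^*$.
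The matrix of $V^{\otimes(n+1)}$ has entries $v_{ij}w_{ab}$, and
\[
c(v_{ij}w_{ab})=v_{ij}\,c(w_{ab})+\delta_{ab}\,c(v_{ij}).
\]
When this is substituted into $\Theta_{n+1}$, the mixed terms vanish, because
$\sum_ac(w_{aa})=N^nc(\chi^n)=0$. Thus $\Theta_{n+1}=\Phi(\Theta_n)+\Theta_1$,
and so
\[
\Theta_n=\sum_{l=0}^{n-1}\Phi^l(\Theta_1).
\]

In the Hilbert space of Hilbert-Schmidt operators on $V\otimes\cH$, the operator
$1\otimes\Phi(\Theta)$ is the orthogonal projection of
$\tau_V(1\otimes\Theta)\tau_V^*$ onto the subspace of operators of the form
$1\otimes\Theta'$. Hence $\Phi$ is a contraction for the Hilbert-Schmidt norm.
If $\Phi(\Theta)=\Theta$, this projection does not decrease the norm, so
$\tau_V(1\otimes\Theta)\tau_V^*=1\otimes\Theta$. Then $\Theta$ commutes with
every $v_{ij}$, and therefore with $H$. The eigenspaces of the compact operator
$\Theta^*\Theta$ for nonzero eigenvalues are then finite dimensional
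submodules, which forces $\Theta=0$. By the mean ergodic theorem for
contractions, $\Theta_n/n\to0$ in the Hilbert-Schmidt norm.
\end{proof}

\begin{proposition}\label{pro3.4}
Suppose that $H$ is of Kac type, and let $\cH$ be a unitary module with no
nonzero finite dimensional submodule. Then every harmonic cocycle
$c:H\to\cH$ is zero.
\end{proposition}

\begin{proof}
For a linear functional $G$ on $H$, define $\widehat G:H\to H$ by
$\widehat G(x)=\sum x_1G(x_2)$. Then
$\widehat G\,\widehat{G'}=\widehat{GG'}$, where $GG'$ is the convolution
product. Define $G^*$ by $G^*(u_{ij})=\overline{G(u_{ji})}$ on the matrices of
simple comodules; the same formula then holds for all comodules. By fact (c),
$\la\widehat Gx,y\ra=\la x,\widehat{G^*}y\ra$ for $x,y\in H$. We let
$\widehat G$ act on $V\otimes H$ through the second factor.

Fix $n$, and let $\xi=\widetilde{\sqrt{f_n}}\in H$. By fact (c),
$h(\chi_X^*u^X_{ab})=\delta_{ab}/d_X$, and so
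\begin{equation}\label{E3.2.1}\tag{E3.2.1}
\sum h(\xi^*\xi_1)\,\xi_2=\sum_Xf_n(X)\,d_X\chi_X=\chi^n .
\end{equation}
Consider the following elements of $V\otimes H$:
\[
y_j=e_j\otimes\xi,\qquad z_j=\tau_V(y_j)=\sum_le_l\otimes v_{lj}\xi .
\]
We have $\widehat G(v_{lj}\xi)=\sum_m\sum v_{lm}\xi_1\,G(v_{mj}\xi_2)$ and
$\sum_lv_{li}^*v_{lm}=\delta_{im}$. Together with \eqref{E3.2.1}, these give
\begin{equation}\label{E3.2.2}\tag{E3.2.2}
\la\widehat Gy_j,y_i\ra=\delta_{ij}\,G(\chi^n),\qquad
\la\widehat Gz_j,z_i\ra=G(v_{ij}\chi^n).
\end{equation}

Now fix $\zeta\in\cH$, and let $F(x)=\la c(x),\zeta\ra$. By \eqref{E3.1.1} and
\eqref{E3.2.2},
\begin{equation}\label{E3.2.3}\tag{E3.2.3}
\begin{aligned}
F(v_{ij})&=\la\widehat Fz_j,z_i\ra-\la\widehat Fy_j,y_i\ra\\
&=\la z_j-y_j,\widehat{F^*}z_i\ra+\la\widehat Fy_j,z_i-y_i\ra .
\end{aligned}
\end{equation}
We bound the four vectors in the last line. By Lemma \ref{lem1.1}(1),
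$\|z_j-y_j\|^2\leq2N\cE(\sqrt{f_n})$ for every $j$. From the definition of
$F^*$, we have $(F^*F)(\chi^m)=(FF^*)(\chi^m)=\sigma_m(\zeta)$ for all $m$. So
\eqref{E3.2.2}, applied to $F^*F$ and $FF^*$, gives
\[
\|\widehat Fy_j\|^2=\sigma_n(\zeta),\qquad
\sum_i\|\widehat{F^*}z_i\|^2=\sum_i(FF^*)(v_{ii}\chi^n)=N\sigma_{n+1}(\zeta).
\]
Therefore \eqref{E3.2.3} yields
\[
|F(v_{ij})|\leq\sqrt{2N\,\cE(\sqrt{f_n})}\,
\Bigl(\sqrt{N\sigma_{n+1}(\zeta)}+\sqrt{\sigma_n(\zeta)}\Bigr).
\]
By Lemma \ref{lem3.2}, the first factor is $O(n^{-1/2})$ along a subsequence.
By Lemma \ref{lem3.3}, the second is $o(n^{1/2})$. The left side does not depend
on $n$, so it is zero. As $\zeta$ is arbitrary, $c(v_{ij})=0$ for all $i$ and
$j$, and hence $c=0$.
\end{proof}

\subsection{Consequences}\label{sec3.3}
We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem {\rm\ref{thm0.2}}]
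Suppose first that $H$ is not of Kac type. The derivative at $z=0$ of the
algebra maps $\varphi_z$ in fact (c) is a cocycle with values in the trivial
module. It sends the matrix of $X$ to $\log Q_X$, so it is nonzero. All inner
cocycles with values in the trivial module vanish, and thus $(\natural)$ holds.

Now suppose that $H$ is of Kac type. By Lemma \ref{lem3.1}(1), there is a nonzero
harmonic cocycle $c$ with values in a unitary module $\cH$. The orthogonal
projection onto a closed submodule of $\cH$ is $H$-linear, so its composite with
$c$ is again a harmonic cocycle. Let $\cH_0$ be the closed span of the finite
dimensional simple submodules of $\cH$. Then $\cH_0^\perp$ has no nonzero finite
dimensional submodule, and Proposition \ref{pro3.4} shows that $c$ takes its
values in $\cH_0$. Hence the projection of $c$ to some finite dimensional simplesubmodule $M$ is nonzero. By Lemma \ref{lem3.1}(2), this projection is not inner.
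Therefore $\Ext^1_H(\CC,M)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor0.3}}]
(1) If $\dim H<\infty$, the assertion follows from fact (d). Otherwise take $M$
as in Theorem \ref{thm0.2}. We are done unless $M$ is trivial. In that case
$(\natural)$ holds, which means that $\fm\neq\fm^2$ for $\fm=\ker\epsilon$.
All commutators lie in $\fm^2$, so the largest commutative quotient of $H$ is
different from $\CC$. This quotient is a CQG algebra. By fact (d), it is the
algebra of representative functions on a nontrivial compact group. Evaluation at
an element other than the identity gives the required module.

(2) Let $I$ be the intersection of the annihilators of all finite dimensional
$H$-modules. The class of these modules is closed under tensor products and
duals, so $I$ is a Hopf ideal. It is stable under $*$, since $*$ permutes the
ideals of finite codimension. Thus $H/I$ is a residually finite dimensional CQG
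algebra. If it were finite dimensional, it would be semisimple by fact (d). Every
finite dimensional $H$-module would then be semisimple, contradicting
Theorem \ref{thm0.2}.
\end{proof}

\end{document}
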